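\documentclass[prl,onecolumn,preprint,11pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}
\title{Instability of Galileon Naked Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All static, spherically symmetric, asymptotically flat solutions of the
trace-coupled and cubic Galileon models with positive scalar charge are
classified. Each is shown to have a curvature singularity, no regular horizon,
and a spatially bounded linear perturbation that grows exponentially in time.
\end{abstract}
\maketitle

Scalar fields of Galileon type have derivative self-interactions arranged so
that nothing beyond second derivatives enters the equations of motion
\cite{Galileons}. These interactions soften the field near a point source, and
in flat spacetime they can make its energy finite \cite{CF}. Once gravity is
included, such fields supply singular geometries of finite energy and positive
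mass. Their bearing on cosmic censorship depends on how common they are and on
whether they are stable.

Curtright \cite{Curtright} integrated the static equations of the trace-coupled
model numerically. He found naked singularities for an open set of data and
reported event horizons for stronger fields, leaving open both the description
of that set and the question of stability. A critical curve between the two
behaviors was later reported in \cite{Primer}. For the cubic model, the branches
of static solutions were identified in \cite{KPT}, and approximate strong-field
solutions were given in \cite{Chagoya}. The no-hair argument of \cite{HN}
forbids scalar charge on a regular horizon, but does not say what replaces it.
Instabilities of static naked singularities are known in other theories. There
are spherical modes for the free-field solution \cite{Fisher,Radial} and,
numerically, for power-law potentials \cite{TZT}. There are nonspherical modes
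for negative-mass Schwarzschild and some related exact solutions \cite{GD}. I
know of no global classification or proof of instability for the Galileon
solutions. Both are given here.

The results hold for the action
\begin{equation}
A=\frac12\int X\left(1-\Box\phi-\tfrac12\beta X\right)\sqrt{-g}\,d^4x\ ,\qquad
X=g^{\mu\nu}\phi_\mu\phi_\nu\ ,\qquad \beta\ge0\ ,
\end{equation}
minimally coupled to gravity, with $8\pi G=1$ and signature $(+---)$. The model
of \cite{Curtright} is $\beta=1$, and the cubic Galileon is $\beta=0$. For each
charge $C=\lim_{r\to\infty}r^2d\phi/dr>0$ and each real $M$, defined by
$g_{tt}\simeq1-2M/r$, there is exactly one asymptotically flat static spherical
solution, up to a shift of $\phi$. It has the following properties.

\emph{(i) It has finite field energy and ends, at finite proper distance, on a
curvature singularity. There is a continuous function $M_*(C)$, with
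\begin{equation}
0<M_*(C)<C/\sqrt6\ ,\qquad \lim_{C\to\infty}M_*(C)/C=1/\sqrt6\ ,\label{bounds}
\end{equation}
such that the singularity is timelike and of Kasner type for $M<M_*$, timelike
and isotropic for $M=M_*$, and null with nonzero area for $M>M_*$.}

\emph{(ii) It has no ghost or gradient instability anywhere.}

\emph{(iii) Nevertheless it has a regular linear mode proportional to
$e^{\Omega t}$, with $\Omega>0$. For $M\ge M_*$ there is a spherical mode. For
$M<M_*$ there is an even-parity mode for every sufficiently large multipole
$\ell$, and $\Omega/\ell^4$ is bounded below by a positive constant.}

Stability of a naked singularity has meaning only relative to a boundary
condition. Following the principle used in \cite{GD}, I require the perturbation
to be uniformly small. A mode is \emph{regular} if it is smooth, is not pure
gauge, and in some gauge has $\delta\phi=0$ and orthonormal components of
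$\delta g_{\mu\nu}$ that are bounded up to the singularity and decay
exponentially at infinity.

\medskip
The static equations are simplest in terms of proper distance $\rho$. Write
$ds^2=a^2dt^2-d\rho^2-r^2ds_2^2$, where $ds_2^2$ is the metric of the unit
sphere. Let a dot mean $d/d\rho$, and put
\begin{equation}
w=\dot\phi\ ,\quad h=\frac{\dot a}a\ ,\quad k=\frac{\dot r}r\ ,\quad
K=h+2k\ ,\quad \sigma=h-k\ ,\quad u=\frac1{r^2}\ ,\quad V=ar^2\ .
\end{equation}
The variables $\varpi$ and $\eta$ of \cite{Curtright} are $w$ and $\dot r$. The
energy density and radial pressure are
\begin{equation}
\varepsilon=\tfrac12w^2+\tfrac14\beta w^4-w^2\dot w\ ,\qquad
p=\tfrac12w^2+\tfrac34\beta w^4+Kw^3\ .
\end{equation}
The tangential pressure is $-\varepsilon$, and the scalar curvature is
$R=p-3\varepsilon$. Einstein's equations and the integrated scalar equation
read (compare \cite{KPT})
\begin{gather}
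K^2=\sigma^2+3u+3p\ ,\label{con}\\
(V\sigma)^{\cdot}=-a\ ,\qquad (Vh)^{\cdot}=\tfrac12V(p-\varepsilon)\ ,\label{ev}\\
V\left(w+\beta w^3+Kw^2\right)=C\ .\label{charge}
\end{gather}
Since $K=3h-2\sigma$, it follows that
\begin{gather}
\dot K=-K^2+2u+\tfrac32(p-\varepsilon)\ ,\label{Kdot}\\
D\dot w=-w\left[K\left(1+\beta w^2+\tfrac32w^4\right)+2uw+\tfrac34\beta w^5\right],
\qquad D=1+3\beta w^2+2Kw+\tfrac32w^4\ .\label{wdot}
\end{gather}

An asymptotically flat solution with $C>0$ has $w>0$ and $K>0$ at large $r$.
Consider any solution with these signs at one point. The signs persist, by
(\ref{wdot}) and (\ref{con}), and (\ref{con}) gives $K>3w^3$. From (\ref{wdot})
and (\ref{con}),
\begin{align}
D(Kw+\dot w)&=2w^2(K^2-u)+\beta w^3\left(2K-\tfrac34w^3\right),\\
-D(Kw+5\dot w)&=w^2(4u-2\sigma^2)+w(4K-3w^3)
+\beta w^3\left(2K-\tfrac34w^3\right).\label{five}
\end{align}
Together with $\dot w<0$, these show that
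\begin{equation}
0<\varepsilon<p\quad\text{everywhere},\qquad
p<5\varepsilon\quad\text{wherever }u\ge\sigma^2\ .\label{ep}
\end{equation}
Hence $\frac13<(1/K)^{\cdot}<1$. By (\ref{con}), the solution continues as long
as $K$ is finite. With a suitable origin it therefore exists precisely for
$0<\rho<\infty$, and
\begin{equation}
1/\rho<K<3/\rho\ .
\end{equation}
In particular, $V$ increases from $0$ to $\infty$.

Another form of (\ref{con}) will be useful. With
\begin{equation}
z=\tfrac12w^3\ ,\qquad \vartheta=k-z\ ,\qquad \nu=2\sigma+3\vartheta\ ,
\end{equation}
it becomes
\begin{equation}
\vartheta\nu=u+\tfrac12w^2+\tfrac34\beta w^4+\tfrac34w^6\ .\label{thetanu}
\end{equation}
Since $\nu+3\vartheta=2K-3w^3$, both $\vartheta$ and $\nu$ are positive.
Conversely, $w>0$ and $\vartheta>0$ imply $K>0$. So the solutions under study
are exactly those with data $\varpi>0$, $\eta>\frac12r\varpi^3$.

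All of them are asymptotically flat. Indeed $h+k=\frac13(2K+\sigma)>\frac13K$,
so $\dot V>ar\ge{\rm const}\cdot V^{1/3}$ for $\rho\ge1$, and
$V\ge{\rm const}\cdot\rho^{3/2}$. As $w<C/V$, we have
$V(p-\varepsilon)=O(\rho^{-4})$. Thus $Vh$ has a finite limit, $h$ is
integrable, and $a$ has a positive limit. Normalize $t$ so that $a\to1$, and let
$M=\lim Vh$. Then $V^2p\to\frac12C^2$, and (\ref{con}) in the form
\begin{equation}
V^2(h+k)^2=a^2r^2+(Vh)^2+V^2p\label{con2}
\end{equation}
gives $\dot r\to1$.

Near $x=1/r=0$, the implicit function theorem solves (\ref{con}) and
(\ref{charge}) for $\dot r$ and $r^2w$ as analytic functions of $(x,a,Vh,C)$.
What remains is a regular analytic system, $da/dx=-Vh/\dot r$ and
$d(Vh)/dx=O(x^3)$, with initial values $(1,M)$. So each pair $(C,M)$ gives
exactly one solution, which depends continuously on the pair. Moreover
\begin{equation}
a,\ \dot r=1-M/r+O(r^{-2})\ ,\qquad V\sigma=3M-r+O(r^{-1})\ .\label{infty}
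\end{equation}

\medskip
Next consider $\rho\to0$. By (\ref{ev}) and (\ref{Kdot}), $V\sigma$ decreases
and $VK$ increases with $\rho$, while $|V\sigma|<VK$. Hence
\begin{equation}
S=\lim_{\rho\to0}V\sigma
\end{equation}
is finite, and $a$ is integrable at $0$. The sign of $S$ decides the type of
singularity. Note that $S>0$ exactly when $\sigma$ has a zero, that is, when
there is a photon sphere.

Suppose $S\ne0$. Then $\dot V=VK$ has a positive limit, so by (\ref{charge}) the
monotone function $w$ has a finite limit $w_0$, and $V^2p=O(\rho)$. By
(\ref{con}), $V^2u=Va$ has a limit, which must vanish because $a$ is integrable.
Thus $VK\to|S|$, $w_0^2=C/|S|$, $\rho K\to1$ and $\rho\sigma\to\pm1$. In
particular $\rho h$ tends to $1$ or $-\frac13$, so $a=O(\rho^{-1/2})$. Inserted
in (\ref{ev}) and (\ref{con}), this shows that $VK$, $\rho K$ and $\rho\sigma$
reach their limits with errors $O(\rho^{1/2})$. Integration gives
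\begin{align}
S<0:&\qquad a\sim a_0\rho^{-1/3}\ ,\qquad r\sim r_0\rho^{2/3}\ ,\label{kasner}\\
S>0:&\qquad a\sim a_0\rho\ ,\qquad\qquad r\to r_0\ ,\label{null}
\end{align}
with $a_0,r_0>0$. In both cases (\ref{wdot}) gives $\dot w=O(1+\rho u)$, and
therefore
\begin{equation}
R\sim w_0^3/\rho\ .
\end{equation}
Case (\ref{kasner}) is the behavior found in \cite{Curtright}. In case
(\ref{null}), $\vartheta\to0$ by (\ref{thetanu}), which is the horizon condition
of that paper. \emph{Those horizons are null curvature singularities.}

Suppose now that $S\ge0$. Then $3Vh=VK+2V\sigma$ increases from a nonnegative
limit, so $h>0$ everywhere. The region $\sigma<0$ is a half-line, on which
$k>h>0$, and $V\sigma\to0$ at its inner end. For $f=k+\xi h$ with constant
$\xi>0$, equations (\ref{con}) and (\ref{ev}) give
\begin{equation}
\left(\frac af+V\sigma\right)^{\!\cdot}=\frac a{f^2}\left[\xi(2-\xi)h^2
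+\tfrac12(1+\xi)\varepsilon+\tfrac12(1-\xi)p\right].
\end{equation}
For $\xi=1$ the right side is positive, so $u>|\sigma|(k+h)>\sigma^2$ on the
half-line. By (\ref{ep}) it is then positive for $\xi=\frac32$ as well. Thus
\begin{equation}
S\ge0\ \text{ and }\ \sigma<0\quad\Longrightarrow\quad
u>|\sigma|\left(k+\tfrac32h\right)>\sigma^2\ .\label{barrier}
\end{equation}

If $S=0$, then (\ref{barrier}) holds everywhere. By (\ref{five}), $Vw^5$
increases inward, and by (\ref{charge}) it stays below $C/3$. So $w\to\infty$,
and $K/w^3$ has a finite limit. Then $D=O(Kw)$, and (\ref{five}) gives
$-(\ln Vw^5)^{\cdot}\ge{\rm const}\cdot\rho u$, so $\rho u$ is integrable at
$0$. Since $d\ln(\rho^2u)/d\ln\rho$ is bounded, $\rho^2u\to0$, and therefore
$\rho\sigma\to0$. Now (\ref{con}) and (\ref{charge}) give
\begin{equation}
\dot V/V=K\sim3w^3\sim3\,(C/3V)^{3/5}\ ,\qquad\text{whence}\qquad
K\sim\frac5{3\rho}\ .\label{critK}
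\end{equation}
Thus $\rho k\to\frac59$, so $|\sigma|<1/r$ is integrable and $a/r$ has a
positive limit. Using (\ref{ev}), and $\dot w\sim-\frac15Kw$ from (\ref{wdot}),
\begin{equation}
S=0:\qquad a\sim a_0\rho^{5/9}\ ,\qquad r\sim r_0\rho^{5/9}\ ,\qquad
r^2\sigma\sim-\tfrac9{14}\rho\ ,\qquad R\sim\frac{10}{27\rho^2}\ .\label{crit}
\end{equation}

In all three cases the field energy $4\pi\int V\varepsilon\,d\rho$ converges,
and radial light rays meet the singularity at finite affine parameter. The
integral $\int_0d\rho/a$ converges for $S\le0$, so the singularity is then
timelike. It diverges for $S>0$.

\medskip
To complete (i), the three cases must be located in the $(C,M)$ half-plane. We
have seen that $S<0$ exactly when $h<0$ somewhere, and $S>0$ exactly when
$\sigma>0$ somewhere. Both conditions are open. If $M\le0$, then $Vh<0$, so
$S<0$. For the opposite direction, the conservation law
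$\dot p=-K(p+\varepsilon)$ gives
\begin{equation}
\dot Q=-2V^2\sigma(p-\varepsilon)\ ,\qquad Q=V^2(p-3h^2)\ ,\qquad
Q(\infty)=\tfrac12C^2-3M^2\ .
\end{equation}
For $S\le0$ this function increases. It starts from zero if $S=0$. If $S<0$, it
is positive at the zero of $h$, when there is one. Hence
\begin{equation}
S\le0\ \text{ and }\ h>0\quad\Longrightarrow\quad p>3h^2\ ,\label{barrier2}
\end{equation}
and $S\le0$ forces $M<C/\sqrt6$. By connectedness, for each $C$ there is a mass
$M_*\in(0,C/\sqrt6)$ with $S=0$.

Uniqueness of $M_*$ follows by comparing solutions at equal $C$ and $V$. Where
$\sigma<0$, put $s=-\sigma$ and $b=sr^2$. Equation (\ref{charge}) makes $w$ and
$p$ decreasing functions of $K$. Then (\ref{con}) determines $K$ for all
$s,b>0$, with
\begin{equation}
2(1+e)K\,dK=d\left(s^2+\frac{3s}b\right),\qquad
0<e=\frac{\frac32w^4}{1+3\beta w^2+2Kw}<\frac14\ .
\end{equation}
The field equations become
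\begin{equation}
\frac{d\ln s}{d\ln V}=\frac1{Kb}-1\ ,\qquad
\frac{d\ln b}{d\ln V}=G-\frac13\ ,\qquad G=\frac1{Kb}+\frac{2s}{3K}\ .
\end{equation}
Here $1/(Kb)$ decreases in both $s$ and $b$, while
\begin{equation}
\frac{\partial\ln G}{\partial\ln b}
=\frac{3u}{2(1+e)K^2}-\frac{3u}{3u+2s^2}<0\ ,\qquad
\frac{\partial\ln G}{\partial\ln s}
=\frac{2s}{3KG}\left[1-\frac{9G^2}{4(1+e)}\right].
\end{equation}
The last expression is negative when $G\ge\frac56$. On the solution $(s_*,b_*)$
with $S=0$, inequality (\ref{barrier}) says precisely that $G>\frac56$. Lowering
first $s$ and then $b$, we find $G(s,b)>G(s_*,b_*)$ whenever $0<s<s_*$ and
$0<b<b_*$. So while these inequalities hold, both $s/s_*$ and $b/b_*$ decrease
inward.

They do hold at large $V$ if $M>M_*$, because (\ref{infty}) gives
$Vs=\sqrt V-\frac52M+o(1)$ and $b=\sqrt V-\frac32M+o(1)$. Suppose $\sigma$ never
vanishes. Then $Vs<Vs_*\to0$, so $S=0$, and $b/b_*$ tends to a limit less than
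$1$. But (\ref{critK}) and (\ref{crit}) require $b/b_*\to1$. Hence $S>0$ for
every $M>M_*$. It follows that $M_*$ is unique and, by connectedness, that $S<0$
for $M<M_*$. Openness of the two regions makes $M_*(C)$ continuous.

For the limit in (\ref{bounds}), fix $M/C<1/\sqrt6$ and measure lengths in units
of $C$. The interactions acquire a factor $C^{-2}$. As $C\to\infty$, the
solution therefore converges on compact sets to the free-field solution
\cite{Fisher}. For the latter, (\ref{con2}) gives
$V\sigma=2M-(a^2r^2+M^2+\frac12C^2)^{1/2}$, and $ar\to0$ at the inner end. So
$V\sigma<-ar$ at some point. This persists for large $C$, and (\ref{barrier})
then forces $S<0$. This proves (i). The limiting ratio is the known
photon-sphere threshold of the free field \cite{VE}.

As an example, take the data $\beta=1$, $\eta|_{r=1}=1$ of \cite{Curtright}. At
$r=1$ we have $k=u=1$ and $p=2h$, with
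$h=(\frac12\varpi^2+2\varpi^3+\frac34\varpi^4)/(2-\varpi^3)$. By
(\ref{barrier}), $S<0$ if $h\le\frac13$. This covers $0<\varpi\le0.56$, and so
includes the solution plotted there. By (\ref{barrier2}), $S>0$ if
$h\ge\frac23$, which covers $0.70\le\varpi<2^{1/3}$. The transition reported
near $\varpi=2/3$ lies between these ranges.

\medskip
Now turn to perturbations. Since $w\neq0$, one may keep $\phi=\phi(\rho)$
unperturbed. Give its level surfaces the metric induced by $-ds^2$, with
covariant derivative $\nabla_i$, Ricci tensor $\mathcal R^i_j$, extrinsic
curvature $K^i_j$ and lapse $N$. Put $W=w/N$. The tangential stress is
proportional to the induced metric, so Einstein's equations imply
\begin{gather}
\tfrac12\left(K^2-K^i_jK^j_i-\mathcal R\right)
=\tfrac12W^2+\tfrac34\beta W^4+KW^3\ ,\qquad
\nabla_jK^j_i=\partial_i\left(K-\tfrac13W^3\right),\label{GC}\\
\left[\mathcal L_\perp K^i_j+KK^i_j-\mathcal R^i_j
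+N^{-1}\nabla^i\nabla_jN\right]_{\text{trace-free}}=0\ .\label{TF}
\end{gather}
Here $\mathcal L_\perp$ is the Lie derivative along the unit normal.

Let $Y=e^{\Omega t}Y_{\ell0}$, with $\ell=0$ or $\ell\ge2$, and let $x^A$ be the
angles. Take
\begin{equation}
\begin{split}
ds^2={}&a^2(1+2\alpha Y)dt^2-(1+2nY)d\rho^2-r^2(1+2\zeta Y)ds_2^2\\
&-2\,d\rho\left[(2q-c)\,\partial_tY\,dt+c\,\partial_AY\,dx^A\right],
\end{split}\label{ansatz}
\end{equation}
where $\alpha,n,\zeta,q,c$ depend on $\rho$. For $\ell\ge2$ no gauge freedom
remains. For $\ell=0$, $\zeta$ is gauge invariant, being the fractional change
of areal radius at fixed $\phi$. Abbreviate
\begin{equation}
L=\ell(\ell+1),\quad \lambda=Lu,\quad \lambda'=(L-2)u,\quad
\omega=\Omega^2/a^2,\quad m=\sigma^2+u,\quad \Sigma=\tfrac12w^2D\ .
\end{equation}
The coefficients of $Y$ in $K^t_t$ and $\frac12K^A_A$ are
\begin{equation}
\delta h=\dot\alpha-hn+\omega(2q-c)\ ,\qquad
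\delta k=\dot\zeta-kn+\tfrac12\lambda c\ .\label{defs}
\end{equation}
Those in $\mathcal R^t_t$ and $\frac12\mathcal R^A_A$ are
$2\omega\zeta+\lambda\alpha$ and $(\omega+\lambda')\zeta+\frac12\lambda\alpha$.
Also $K_{tA}=-q\,\partial_t\partial_AY$ and
$\mathcal R_{tA}=-\zeta\,\partial_t\partial_AY$, and the trace-free part of
$K_{AB}$ is that of $-c\nabla_A\nabla_BY$.

The $t$ component of the second equation in (\ref{GC}) is
$\delta k=\sigma\zeta-zn+\frac12\lambda q$. This and the $tA$ component of
(\ref{TF}) give two \emph{constraints},
\begin{equation}
\dot\zeta=\sigma\zeta+\vartheta n+\tfrac12\lambda(q-c)\ ,\qquad
\dot q=-hq+\sigma c+\zeta+n\ .\label{constraints}
\end{equation}
The first equation in (\ref{GC}), the angular part of the second, and the $tt$
component of (\ref{TF}) give
\begin{gather}
2\vartheta\,\delta\sigma+(6\vartheta+2\sigma)\delta k
+w^2(1+3\beta w^2+3Kw)n=(2\omega+\lambda')\zeta+\lambda\alpha\ ,\nonumber\\
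\delta h+\delta k+2zn+\sigma\alpha=\omega q+\tfrac12\lambda'c\ ,\label{raw}\\
\delta\dot\sigma+K\delta\sigma+\sigma\delta K-n\dot\sigma
=\omega(\zeta+n)-\lambda'\zeta+\tfrac12\lambda(\alpha-n)\ .\nonumber
\end{gather}

These five equations imply all the others. When they hold, the residue of the
linearized Einstein equations is tangential. It consists of a multiple of the
induced metric and, for $\ell\ge2$, a trace-free angular harmonic. By the
Bianchi identity, its divergence is proportional to $\partial_\mu\phi$ times the
scalar equation. The $t$ component of that identity removes the first term, the
angular components remove the second, and the normal component then gives the
scalar equation.

In terms of $\pi=\delta\sigma+3\sigma\zeta+\frac32\lambda q$ and
$\mu=\zeta-\alpha$, equations (\ref{raw}) and (\ref{defs}) become
\begin{gather}
2\vartheta\pi+\lambda\mu+2\Sigma n+2(m-\lambda-\omega)\zeta
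+\lambda\sigma q=0\ ,\label{E1}\\
\pi-\sigma\mu=\left(\omega+\tfrac12\lambda\right)q+\tfrac12\lambda'c\ ,\label{E2}\\
\dot\pi+(K+\sigma)\pi+\tfrac12\lambda\mu=(3\sigma^2-u+\lambda+\omega)\zeta
+(\lambda-m+\omega)n+\tfrac32\lambda\sigma q\ ,\\
-\dot\mu=\pi+\sigma(n-3\zeta)+\tfrac12\lambda(c-3q)+\omega(c-2q)\ .\label{E4}
\end{gather}
These are the Euler--Lagrange equations, for $n,c,\zeta,q$ respectively, of
$E+\Omega^2T$ subject to (\ref{constraints}), where
\begin{gather}
E=\int V\mathcal E\,d\rho\ ,\qquad T=\int Va^{-2}\,\mathcal T\,d\rho\ ,\qquad
\mathcal T=-2n\zeta-\zeta^2+\lambda q(c-q)\ ,\\
\mathcal E=\Sigma n^2+2(m-\lambda)n\zeta+(u-3\sigma^2-\lambda)\zeta^2
+\lambda\sigma q(n-3\zeta)+\tfrac14\lambda^2q(2c-3q)
+\tfrac14\lambda\lambda'c^2\ .
\end{gather}
The multipliers of the two constraints are $-2V\pi$ and $-V\lambda\mu$. For
$\ell=0$, equation (\ref{E2}) and the second constraint are absent. One may then
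set $\alpha=c=0$ and use (\ref{E4}) to determine $q$.

The radial gradient of a Galileon fluctuation is weighted by $\Sigma>0$. As
(\ref{EF}) and (\ref{T0}) below show, its time derivative and angular gradient
are weighted by
\begin{equation}
Z=(h-\vartheta)\vartheta-\dot\vartheta
=\tfrac12w^2\left(1+\beta w^2+4kw+2\dot w-\tfrac12w^4\right),\qquad
Z_\perp=Z+2z\sigma\ .\label{Z}
\end{equation}
Positivity of such combinations is the hypothesis of the Galileon wormhole
no-go theorems \cite{Rubakov}. Here it is a consequence of the field equations.
Eliminating $\dot w$ by (\ref{wdot}) and $u$ by (\ref{thetanu}),
\begin{gather}
\frac{2DZ}{w^2}=d_0+4d_1w\vartheta+12w^2\vartheta^2\ ,\qquad
\frac{2DZ_\perp}{w^2}=d_0+d_1w(\vartheta+\nu)+w^2(3\vartheta^2+\nu^2)\ ,
\label{Zpos}\\
d_0=(1+\beta w^2)(1+3\beta w^2)
+w^4\left(5+\tfrac{15}2\beta w^2+\tfrac{21}4w^4\right),\qquad
d_1=1+3\beta w^2+\tfrac92w^4\ .\nonumber
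\end{gather}
Every term is positive. This proves (ii).

\medskip
For (iii), take first $S\ge0$ and $\ell=0$. With $\chi=r\zeta/a$, the constraint
reads $n=a\dot\chi/(r\vartheta)$. The background satisfies
\begin{equation}
(a/\vartheta+V\sigma)^{\cdot}=aZ/\vartheta^2\equiv\mathcal W\ ,\qquad
(a^2m)^{\cdot}=-4a^2k\sigma^2\ ,\qquad
(a^3\sigma)^{\cdot}=a^3(2\sigma^2-u)\ .\label{ids}
\end{equation}
Let $\mathcal W_0$ and $\kappa^2$ be the limits of $a/\vartheta$ and $a^2m$ at
$\rho=0$. Integrating by parts, and keeping the terms at $\rho=0$, gives
\begin{gather}
T=\mathcal W_0\,\chi(0)^2+\int\mathcal W\chi^2d\rho\ ,\qquad
E=-\kappa^2\mathcal W_0\,\chi(0)^2
+\int\left(P\dot\chi^2+\mathcal U\mathcal W\chi^2\right)d\rho\ ,\label{radial}\\
P=a^3\Sigma/\vartheta^2\ ,\qquad
\mathcal U=a^2\left(4z\sigma^2\vartheta/Z-m\right).\nonumber
\end{gather}
Consider these forms on all $\chi$ for which $T$ and $\int P\dot\chi^2d\rho$ are
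finite. Below, $\asymp$ means that the ratio of two quantities lies between
positive constants.

If $S>0$, then (\ref{null}), (\ref{thetanu}) and (\ref{Zpos}) give
$\vartheta\asymp Z\asymp\rho$ near $0$. Then $P$, $\mathcal W$ and $a/\vartheta$
have finite positive limits, so $\rho=0$ is a regular endpoint. If $S=0$, then
$P\asymp\rho^{5/3}$, $\mathcal W\asymp\rho^{5/9}$ and $\mathcal W_0=0$. The
boundary terms are then absent, and the Cauchy--Schwarz inequality gives
$\chi=O(\rho^{-1/3})$, uniformly on bounded sets. In either case $\mathcal U$ is
bounded, exceeds $-\kappa^2$, and tends to zero at infinity. Consequently
$E-\int P\dot\chi^2d\rho$ is weakly continuous, and a negative infimum of $E/T$
is attained.

The trial function $\chi=1$ is admissible, since $\mathcal W=O(r^{-2})$ at
infinity. Because $a^3\sigma$ vanishes at both ends, (\ref{ids}) and
(\ref{infty}) give
\begin{equation}
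E[1]=\int a^3(u-3\sigma^2)\,d\rho=-\int a^3\sigma^2d\rho<0\ ,\qquad
T[1]=3M-S\ .
\end{equation}
So the minimum is negative. Call it $-\Omega^2$. The minimizer satisfies
$(P\dot\chi)^{\cdot}=(\mathcal U+\Omega^2)\mathcal W\chi$ and is a growing mode,
with
\begin{equation}
\frac1{3M-S}\int_0^\infty a^3\sigma^2d\rho\ \le\ \Omega^2\ <\ \kappa^2\ .
\end{equation}

To check regularity, note that the natural boundary condition of (\ref{radial})
is, by (\ref{E1}),
\begin{equation}
a^2r\pi=-P\dot\chi+\frac a\vartheta\left(\Omega^2-a^2m\right)\chi
\longrightarrow0\qquad(\rho\to0)\ .
\end{equation}
For $S>0$, the functions $\chi$ and $\dot\chi$ are bounded, and so is the
derivative of this expression. Hence $\pi=O(1/\rho)$. For $S=0$, integrating the
equation from $0$ gives $\dot\chi=O(\rho^{-4/9})$, so $\chi$ is bounded. A
second integration gives $\dot\chi,\pi=O(\rho^{-1/9})$. In both cases $\zeta$
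and $n$ are bounded, and so is the remaining orthonormal component,
\begin{equation}
2\Omega q/a=\frac a\Omega\left[\pi-2\sigma\zeta+(h-z)n\right].
\end{equation}

At infinity, $\mathcal W/P\to1$ and $\dot P/P\to0$. Perron's theorem \cite{ODE}
states that if the matrix of a linear system tends to a constant, the
exponential growth rate of each nonzero solution is the real part of one of the
limiting eigenvalues. Here these are $\pm\Omega$, and finiteness of the forms
selects $-\Omega$. This proves (iii) for $M\ge M_*$.

\medskip
Finally take $S<0$ and $\ell$ large. The mechanism is now different: $E$ is
positive, but the kinetic form $T$ is not. Put
\begin{equation}
\psi=\zeta-\vartheta q\ ,\qquad v=c-q\ ,\qquad
\Lambda=\lambda+2\sigma\vartheta\ .
\end{equation}
In vacuum $r^2\Lambda=L-2+6M/r$ is the Zerilli denominator \cite{ZM}, whose zero
is central to \cite{GD}. The constraints become
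\begin{equation}
\dot\psi=(\sigma-\vartheta)\psi+Zq-\tfrac12\Lambda v\ ,\qquad
\dot q=n+\sigma v+\psi-zq\ .\label{con3}
\end{equation}
Since $Z>0$, any smooth compactly supported $\psi$ and $v$ determine $q$ and
$n$. Call these \emph{trial fields}. On them, $E$ and $T$ are unchanged if the
densities are replaced by
\begin{align}
\mathcal E_F&=\mathcal E+V^{-1}\left\{V\left[F\psi^2
+(\lambda-m)(2\psi q+\vartheta q^2)-\tfrac12\lambda\sigma q^2\right]\right\}^{\cdot},\\
\mathcal T_H&=\mathcal T+a^2V^{-1}\left\{Va^{-2}\left[H\psi^2
+2\psi q+\vartheta q^2\right]\right\}^{\cdot},
\end{align}
for any smooth $F(\rho)$ and $H(\rho)$. Expanding with (\ref{ev}), (\ref{Z}),
(\ref{ids}) and (\ref{con3}),
\begin{align}
\mathcal E_F={}&\Sigma n^2+\tfrac14\lambda\lambda'v^2
+\left[2\sigma(\lambda-m)-F\Lambda\right]\psi v
+(8z\sigma^2+2FZ)\psi q+Uq^2\nonumber\\
&+\left[\lambda-u-5\sigma^2+\dot F+(K+2\sigma-2\vartheta)F\right]\psi^2\ ,\label{EF}\\
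U={}&\lambda Z_\perp-uZ-\sigma^2(Z-4z\vartheta)\ ,\nonumber\\
\mathcal T_0={}&\psi^2+2\sigma\psi v+Zq^2\ .\label{T0}
\end{align}

Where $\Lambda\ne0$ there is a simpler form. For any function $\gamma(\rho)$,
put
\begin{equation}
\Psi=\psi/\Lambda\ ,\qquad \varphi=q+2\sigma\Psi\ ,\qquad
y=\tfrac12v-\gamma\sigma\Psi\ .
\end{equation}
The constraints are then
\begin{equation}
\dot\Psi=\left(h+k-\gamma\sigma-\frac{\lambda'\vartheta}\Lambda\right)\Psi
+\frac Z\Lambda\varphi-y\ ,\qquad
\dot\varphi=n+\left(\frac{2\sigma Z}\Lambda-z\right)\varphi
+\frac{\lambda\lambda'}\Lambda\Psi\ .\label{con4}
\end{equation}
The choices
\begin{equation}
F=\frac{2\sigma(\lambda-m)}\Lambda
+\frac{\gamma\sigma\lambda\lambda'}{\Lambda^2}\ ,\qquad
H=\frac{2\sigma}\Lambda\label{FH}
\end{equation}
give
\begin{gather}
\mathcal E_F=\Sigma n^2+\lambda\lambda'\left(y^2+\Gamma\Psi^2
+\frac{2\gamma\sigma Z}\Lambda\Psi\varphi\right)+U\varphi^2\ ,\qquad
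\mathcal T_H=\lambda\lambda'\Psi^2+Z\varphi^2\ ,\label{diag}\\
\Gamma=\lambda-(1+\gamma)u-(1-\gamma)^2\sigma^2+\sigma\dot\gamma
-2\gamma\sigma\vartheta\lambda'/\Lambda\ .\nonumber
\end{gather}

The first step is to choose a smooth $F$ that makes $\mathcal E_F$ positive
definite at every point. Near $\rho=0$, (\ref{kasner}) and (\ref{Z}) give
\begin{equation}
Z\sim\frac{4w_0^3}{3\rho}\ ,\qquad Z_\perp\sim\frac{w_0^3}{3\rho}\ ,\qquad
Z-4z\vartheta=O(\rho^{-1/3})\ .
\end{equation}
At infinity $Z\sim Z_\perp\sim\frac12w^2$. Hence, uniformly for all $\rho>0$,
\begin{equation}
Z\asymp Z_\perp=O(\rho^{-2})\ ,\qquad z=O(\rho Z)\ ,\qquad
U=\lambda Z_\perp\left(1+O(1/L)\right).\label{unif}
\end{equation}
Also $\sigma$, $k$, $\vartheta$, $K$ and $1/r$ are all $O(1/\rho)$.

Let $\tau=\frac34\lambda\rho^2$. For fixed $\tau_1$, the region $\tau\le\tau_1$
shrinks to $\rho=0$ as $L\to\infty$. Uniformly on it,
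\begin{equation}
\rho K\to1,\quad \rho\sigma\to-1,\quad \rho\vartheta\to\tfrac23,\quad
\rho^2\dot\sigma\to1,\quad \rho^2\dot\vartheta\to-\tfrac23,\quad
\frac{\rho\dot\tau}\tau\to\tfrac23,\quad
\rho^2\Lambda\to\tfrac43(\tau-1)\ .\label{limits}
\end{equation}
Since also $\Lambda=\lambda(1+O(1/\tau))$ everywhere, $\Lambda$ has a zero for
large $L$, and all its zeros lie near $\tau=1$.

For $\tau\le\frac14$, take $F$ from (\ref{FH}) with $\gamma=(1-\tau)/(1+\tau)$.
For $\tau\ge\frac12$, take $F=\sigma(\tau+\frac32)/(\tau+1)$. On
$\frac14\le\tau\le\frac12$, both choices of $\rho F$ tend to
$-(\tau+\frac32)/(\tau+1)$, together with their first $\tau$ derivatives. Join
them there by a fixed smooth cutoff in $\tau$. Three regions must be checked.

For $\tau\ge\tau_1$, use the variables
$(\lambda v,\sqrt\lambda\,\psi,\sqrt{\lambda Z_\perp}\,q)$. By (\ref{unif}), the
matrix of $\mathcal E_F-\Sigma n^2$ is
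${\rm diag}(\frac14,1,1)+O(\tau^{-1/2})+O(1/L)$. Fix $\tau_1>2$ large enough
that this is positive definite for all large $L$.

For $\frac14\le\tau\le\tau_1$, use $(v/\rho,\psi,\sqrt{Z_\perp}\,q)$. By
(\ref{limits}), the coefficients converge uniformly:
\begin{equation}
\rho^2\left(\mathcal E_F-\Sigma n^2\right)\longrightarrow
\tau^2\left(\frac{2v}{3\rho}-\frac\psi{1+\tau}\right)^2
+\frac{4\tau^3}{3(1+\tau)^2}\psi^2+\frac43\tau Z_\perp q^2\ .\label{middle}
\end{equation}
The limit is positive definite.

For $\tau\le\frac14$, use (\ref{diag}). Uniformly,
\begin{equation}
\frac\Gamma\lambda\longrightarrow1-\frac{3\tau}{(1+\tau)^2}
+\frac1{(1+\tau)^2}-\frac1{1+\tau}=\gamma^2\ge\frac9{25}\ .
\end{equation}
The squared coefficient of $\Psi\varphi$, divided by the product of those of
$\Psi^2$ and $\varphi^2$, is $O(\rho^2Z)=O(\rho)$, which tends to zero. Thus
\emph{$\mathcal E_F$ is positive definite everywhere for large $L$.}

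The second step is to show that $T$ takes negative values. Fix $\psi$ equal to
$1$ near a zero of $\Lambda$. Let $v$ be a nonnegative bump centered on that
zero, of width $\delta$ and height $\delta^{-5/4}$. As $\delta\to0$,
$\Lambda v\to0$ in mean square, so $\int q^2d\rho$ stays bounded by
(\ref{con3}). But $\sigma<0$ and $\int v\,d\rho\to\infty$, so $T\to-\infty$ by
(\ref{T0}).

The third step is to minimize $T/E$. Take $H$ to be $2\sigma/\Lambda$ times a
fixed smooth function of $\tau$, which vanishes near $\tau=1$ and equals $1$
outside $I=\{\frac12\le\tau\le2\}$. Outside $I$, $\mathcal T_H\ge0$ by
(\ref{diag}). On $I$, $\mathcal T_H$ is a uniformly bounded form in
$(v/\rho,\psi,\sqrt{Z_\perp}\,q)$ with no $v^2$ term. There
$\rho\asymp L^{-3/2}$ and $\rho^2/a^2\asymp L^{-4}$. So (\ref{middle}) gives
$T\ge-{\rm const}\cdot L^{-4}E$, and
\begin{equation}
\inf_{\text{trial fields}}T/E=-\Omega^{-2}\qquad\text{with}\qquad
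{\rm const}\cdot L^2\le\Omega<\infty\ .
\end{equation}

Take a minimizing sequence with $E=1$. Positivity of $\mathcal E_F$ bounds
$\psi,q,v,n$ locally in mean square, and (\ref{con3}) does the same for
$\dot\psi$ and $\dot q$. Along a subsequence, $\psi$ and $q$ converge locally
uniformly, and $v$ and $n$ converge weakly. The limit satisfies (\ref{con3}) and
\begin{equation}
\int_0^\infty V\mathcal E_F\,d\rho\le1\ .\label{finite}
\end{equation}
The contribution of $I$ to $T$ passes to the limit, where it is at most
$-\Omega^{-2}$. So the limit is not zero.

The form $E+\Omega^2T$ is nonnegative on trial fields and tends to zero along
the sequence. By the Cauchy--Schwarz inequality for this form, the limit is
stationary under all trial variations. Because (\ref{con3}) can be solved for
$q$ and $n$, the multipliers exist as distributions, and
(\ref{E1})--(\ref{E4}) hold. Now (\ref{E1}) and (\ref{E2}) can be solved for
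$n$ and $c$. What remains is a linear system for $(\zeta,q,\pi,\mu)$ whose
coefficients are smooth, even where $\Lambda=0$. Hence the limit is a smooth
growing mode.

The last step is regularity, with $L$ fixed. At infinity use (\ref{con4}) and
(\ref{diag}) with $\gamma=0$. In the variables
$\mathbf X=(\sqrt{V\lambda\lambda'}\,\Psi,\sqrt{V\Sigma}\,\varphi)$, the
Lagrangian is
$|\dot{\mathbf X}+O(1/r)\mathbf X|^2+\mathbf X^T(\Omega^2+O(1/r))\mathbf X$.
Perron's theorem, applied to Hamilton's equations, gives the rates $\pm\Omega$.
Growth is excluded by (\ref{finite}).

Near $\rho=0$ return to $\gamma=(1-\tau)/(1+\tau)$, and put $\Phi=u\Psi$. Then
(\ref{con4}) reads
\begin{equation}
\dot\Phi=-uy+O(\rho^{-1/3})\Phi+O(\rho^{-1/3})\varphi\ ,\qquad
\dot\varphi=n+O(1)\varphi+O(\rho^{2/3})\Phi\ ,
\end{equation}
and the Lagrangian is
\begin{equation}
V\Sigma n^2+L(L-2)V(uy)^2+O(\rho^{-1/3})\Phi^2+O(\rho^{-1/3})\Phi\varphi
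+O(\rho^{-4/3})\varphi^2\ .
\end{equation}
Here $V\Sigma=\Sigma_0+O(\rho^{1/2})$, with $\Sigma_0=|S|w_0^3$. Introduce the
momenta $p_\varphi=V\Sigma n$ and $p_\Phi=-L(L-2)Vuy$, and let
$\mathbf x=(\Phi,\,p_\varphi,\,\varphi/\rho,\,\rho^{-1/3}p_\Phi)$. The
Euler--Lagrange equations give
$\dot p_\varphi,\ \dot p_\Phi=O(\rho^{-1/3})|\mathbf x|$, and therefore
\begin{equation}
\dot{\mathbf x}=\frac1\rho\left(0,\ 0,\ \frac{x_2}{\Sigma_0}-x_3,\
-\frac{x_4}3\right)+O(\rho^{-2/3})\,\mathbf x\ .
\end{equation}

Levinson's theorem \cite{ODE} applies to
$\dot{\mathbf x}=(\mathsf A/\rho+\mathsf B)\mathbf x$ when $\mathsf A$ is
constant and diagonalizable and $\mathsf B$ is integrable at $0$. It gives a
basis of solutions $\rho^{\kappa_i}(\mathbf e_i+o(1))$, where
$\mathsf A\mathbf e_i=\kappa_i\mathbf e_i$. Here the exponents are
$0,0,-\frac13,-1$. If the exponent $-1$ is present, $\varphi$ tends to a nonzero
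constant. If it is absent and $-\frac13$ is present, $p_\Phi$ does. Both are
excluded, because (\ref{finite}) bounds
$\int_0(\rho^{-4/3}\varphi^2+\rho^{-1}p_\Phi^2)\,d\rho$.

So $\mathbf x$ is bounded. It follows that $n=O(1)$, $p_\Phi=O(\rho^{2/3})$ and
$y=O(\rho)$, and then
\begin{equation}
\zeta=\lambda\Psi+\vartheta\varphi=O(1),\quad
q=\varphi-2\sigma\Psi=O(\rho^{1/3}),\quad
c=\varphi+2y-2(1-\gamma)\sigma\Psi=O(\rho)\ .
\end{equation}
Eliminating $\pi$ between (\ref{E1}) and (\ref{E2}) gives
$\Lambda\mu=O(\rho^{-2})$, so $\alpha$ is bounded. The off-diagonal orthonormal
components in (\ref{ansatz}) are proportional to $(2q-c)/a$ and $c/r$, and both
tend to zero. This completes the proof of (iii).

\medskip
Thus naked singularities occur for all positive charges and all masses in these
models, but none of the solutions is linearly stable. Several questions remain.
Negative charge, for which $D$ can vanish, has not been treated. For $M<M_*$ the
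instability found here originates at distances $\rho\asymp\ell^{-3}$ from the
singularity, so it could be altered by short-distance corrections to the action.
It would therefore be useful to know whether it extends down to $\ell=2$, as it
does in vacuum \cite{GD}. The nonlinear end state of either instability is also
unknown.

\end{document}
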